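# Incentive-Compatible Diffusion without Balance or Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko, Dean and Tennenholtz asked how to select an influential vertex of a directed network so that no vertex gains by adding or deleting its own out-edges. Their mechanism has a bounded approximation ratio on acyclic networks that are balanced and monotone. We remove both hypotheses and give an incentive-compatible mechanism with ratio $9/4$ on every directed acyclic graph. The best previous ratio, $\ln 16\approx2.77$, held only for forests. For arbitrary directed graphs on $n$ vertices we give an incentive-compatible mechanism with ratio $O(\log\log n)$, and we show that no ratio below $e/(e-1)$ is possible.

## 1 Introduction

A platform wants to reward an influential user, and it learns the network by asking each user whom she follows. Rewarding the most influential user invites manipulation. On the path $a\to b\to c\to d$ the reward goes to $d$, but $c$ wins if she conceals her edge. A mechanism is *incentive compatible* (IC) if no user can raise her probability of selection by changing her out-edges.

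Babichenko, Dean and Tennenholtz [2] introduced this problem, measuring influence by random walks. Their main theorem concerns directed acyclic graphs (DAGs) that are *monotone*, meaning that influence increases along every edge. On such a graph with $n$ vertices and $s$ sinks they obtain expected influence at least $0.07\,n/s$. This gives a constant approximation only if the graph is also *balanced*, meaning that $n/s$ is comparable to the maximal influence $I^*$. Their mechanism for general graphs has ratio $\Omega(n/\log n)$.

Our starting point is the following procedure. Fix a level $t$ and scan a DAG in topological order. Whenever the current influence of a vertex is at least $t$, put that vertex on a shortlist and erase its out-edges. A shortlisted vertex has influence at least $t$, and its report has no effect on the shortlist. We would like to take $t$ near $I^*$, but $I^*$ can be manipulated. We therefore use all levels, and each vertex weighs them by an estimate of $I^*$ that ignores its own edges.

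We prove three results.

- **DAGs (Theorem 3.4).** There is an IC mechanism with expected influence at least $\frac49I^*$ on every DAG. Since $I^*\ge n/s$, this improves the bound of [2] even on monotone graphs. The theorem also holds for progeny and for independent-cascade influence.
- **General graphs (Theorem 4.2).** There is an IC mechanism for all directed graphs with ratio $O(\log\log n)$. The ratio is constant when $I^*=\Omega(n)$.
- **A lower bound (Theorem 5.1).** Every IC mechanism for all directed graphs has ratio at least $e/(e-1)\approx1.58$.

We do not settle whether a constant ratio is possible on all directed graphs. We also leave open the optimal ratio on DAGs, which lies between $5/4$ and $9/4$.

### 1.1 Related work

#### 1.1.1 Incentive-compatible selection

The closest work after [2] is by the same authors [3]. They obtain ratio $\ln16$ on all forests and prove a lower bound of $5/4$. To our knowledge these are the best previous bounds when users may both add and delete edges. From [3] we take two ideas: computing the probability of a vertex in the graph without its out-edges, and spreading probability logarithmically over levels of influence.

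Zhang, Zhang and Zhao [8] and Zhao, Zhang and Zhao [9] study progeny in DAGs when users may only *hide* edges, and obtain ratios $2$ and $1+\ln2$, respectively. Their incentive requirement is weaker, so those bounds do not apply to the model considered here.

Disregarding the edges of possible winners is a standard device in selection by in-degree. It appears in the partition mechanism of Alon et al. [1], the permutation mechanism of Fischer and Klimm [5], and the iterated deletion mechanism of Cembrano et al. [4].

#### 1.1.2 Diffusion and random walks

Influence maximization in a known network was studied by Kempe, Kleinberg and Tardos [6]. The recursion in Section 4 runs over self-avoiding paths, in the spirit of Weitz [7]. Lemma 4.4 adapts the equilibrium measure of Markov chain potential theory to walks that stop on meeting their own past. All our proofs are self-contained.

## 2 The model

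### 2.1 Network and diffusion

We use the model of [2]. A network is a directed graph $G=(V,E)$ with $n$ vertices and no loops. Let $N(u)$ be the set of in-neighbours of $u$ and $d(u)$ its out-degree. Deleting the out-edges of all vertices in $S$ gives the graph $G_S$, and we write $G_v=G_{\{v\}}$.

The *random path* from $y$ follows uniformly random out-edges. It stops at a sink, or when its next step would repeat a vertex. Let $h_G(y,u)$ be the probability that it contains $u$. The *influence* of $u$ and the *maximal influence* are
$$I_G(u)=\sum_{y\in V}h_G(y,u),\qquad I^*(G)=\max_u I_G(u).$$
For $S\subseteq V$ put
$$W_G(S)=\sum_{y\in V}\Pr(\text{the random path from }y\text{ meets }S).$$
We omit $G$ when it is clear. For a function $f$ on $V$ we write $f(S)=\sum_{u\in S}f(u)$.

Random paths have the following *restart property*. Given an initial segment $\gamma$ ending at $x$, the rest of the path is distributed as a fresh random path from $x$, cut just before its first visit to $\gamma\setminus\{x\}$.

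A random path in $G_v$ is a random path in $G$ stopped at $v$. Together with the restart property, this gives
$$I_{G_v}(v)=I_G(v),\qquad 0\le I_G(u)-I_{G_v}(u)\le I_G(v)\,h_G(v,u).\tag{1}$$
Splitting simple paths according to their last edge gives
$$h_G(y,u)=\mathbf 1[y=u]+\sum_{x\in N(u)}\frac{h_{G_u}(y,x)}{d(x)},\qquad I_G(u)=1+\sum_{x\in N(u)}\frac{I_{G_u}(x)}{d(x)}.\tag{2}$$
Finally, let $M_v=I^*(G_v)$. By (1),
$$\tfrac12I^*\le\max\{I(v),\,I^*-I(v)\}\le M_v\le I^*.\tag{3}$$

### 2.2 Incentive compatibility

A *selection mechanism* $\mathcal M$ assigns to each graph a distribution on $V\cup\{\emptyset\}$, where $\emptyset$ means that nobody is selected. Write $p_G(v)$ for the probability of $v$, and put $\mathbb E[\mathcal M(G)]=\sum_vp_G(v)I_G(v)$. Let $[G]_v$ be the set of all graphs $G'$ on $V$ with $G'_v=G_v$.

**Definition 2.1.** On a family $\mathcal G$ of graphs, a mechanism

- is *IC* if $p_G(v)\ge p_{G'}(v)$ for all $G\in\mathcal G$, $v\in V$ and $G'\in[G]_v$, whether or not $G'\in\mathcal G$;
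- has *approximation ratio* at most $R$ if $\mathbb E[\mathcal M(G)]\ge I^*(G)/R$ for all $G\in\mathcal G$.

## 3 The Threshold Mechanism

We first describe the shortlist without reference to a scanning order.

**Lemma 3.1.** *For every DAG $G$ and every $t>0$ there is a unique set $K=K_t(G)$ such that*
$$K=\{u\in V: I_{G_K}(u)\ge t\}.\tag{4}$$
*Moreover:*

1. *Every $v\in K_t(G)$ has $I_G(v)\ge t$, and $K_t(G)\ne\emptyset$ if and only if $t\le I^*$.*
2. *If $v\in K_t(G)$ and $G'\in[G]_v$ is a DAG, then $K_t(G')=K_t(G)$.*

*Proof.* Order $V$ so that all edges point forward. The value $I_{G_K}(u)$ depends only on which of the vertices preceding $u$ belong to $K$. Thus (4) determines membership one vertex at a time, which gives existence and uniqueness.

By (1), every $v\in K$ has $I_G(v)\ge I_{G_K}(v)\ge t$. The empty set satisfies (4) exactly when $t>I^*$. This proves the first claim.

If $v\in K$, then $G'_K=G_K$. Hence $K$ also satisfies (4) for $G'$, and the second claim follows from uniqueness. ∎

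For example, on a directed path $K_t$ consists of every $\lceil t\rceil$-th vertex.

The *Threshold mechanism* $\mathcal M_T$ returns $\emptyset$ if $G$ has a cycle. On a DAG it selects $v$ with probability
$$p_G(v)=\frac{2}{3I(v)}\int_{\{t:\ v\in K_t(G)\}}\frac1{|K_t(G)|}\min\Big\{1,\frac{4t^2}{M_v^2}\Big\}\,dt.\tag{5}$$
The remaining probability goes to $\emptyset$.

**Proposition 3.2.** *Mechanism $\mathcal M_T$ is well defined and is IC on DAGs.*

The proof uses one elementary estimate.

**Lemma 3.3.** *For $0<s\le1$ let*
$$g(s)=\max_{s\le x\le1}\ \frac1x\min\Big\{1,\frac{4s^2}{\max\{x,1-x\}^2}\Big\}.$$
*Then $\int_0^1g(s)\,ds<3/2$.*

*Proof.* For $s\ge1/3$ we use $g(s)\le1/s$.

Suppose $s\le1/3$. The expression being maximized decreases for $x\ge1/2$, so we may assume $x\le1/2$. It then equals $\min\{1/x,q(x)\}$, where
$$q(x)=\frac{4s^2}{x(1-x)^2}.$$
The function $\ln q$ is convex, so on any interval $q$ is maximized at an endpoint.

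Let $1/4\le s\le1/3$. For $x\ge1-2s$ we have $1/x\le1/(1-2s)$. On $[s,1-2s]$ the endpoint values satisfy
$$q(s)=\frac{4s}{(1-s)^2}\le\frac1{1-2s}=q(1-2s),$$
because $(1-s)^2-4s(1-2s)=(1-3s)^2$. Thus $g(s)\le1/(1-2s)$.

For $s\le1/4$ we have
$$g(s)\le\max\{q(s),q(1/2)\}=\max\Big\{\frac{4s}{(1-s)^2},\,32s^2\Big\}.$$
In this range the first term is the maximum exactly when $s\le s_0=(3-\sqrt5)/4$. Integrating the four pieces,
$$\begin{aligned}\int_0^1g&\le4\Big(\frac{s_0}{1-s_0}+\ln(1-s_0)\Big)+\frac{32}3\Big(\frac1{64}-s_0^3\Big)+\frac12\ln\frac32+\ln3\\&<0.097+0.093+0.203+1.099<\frac32.\qquad∎\end{aligned}$$

*Proof of Proposition 3.2.* Let $t=sI^*$ and $v\in K_t$, and put $x=I(v)/I^*$. Lemma 3.1 gives $s\le x\le1$, and (3) gives $M_v\ge\max\{x,1-x\}I^*$. Hence
$$\frac1{I(v)}\min\Big\{1,\frac{4t^2}{M_v^2}\Big\}\le\frac{g(s)}{I^*}.\tag{6}$$
Averaging over $v\in K_t$ and integrating over $t\le I^*$, we get
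$$\sum_vp_G(v)\le\frac23\int_0^1g(s)\,ds<1.$$

Now let $G'\in[G]_v$. If $G'$ has a cycle, then $p_{G'}(v)=0$. Otherwise, apply Lemma 3.1(2) in both directions. It shows that $v$ is shortlisted at the same levels in $G$ and $G'$, with the same shortlists. The numbers $I(v)$ and $M_v$ depend only on $G_v$. Therefore $p_{G'}(v)=p_G(v)$. ∎

**Theorem 3.4.** *For every DAG $G$,*
$$\mathbb E[\mathcal M_T(G)]\ge\tfrac49I^*.$$

*Proof.* The shortlist is nonempty for all $t\le I^*$, and $M_v\le I^*$. So
$$\begin{aligned}\mathbb E[\mathcal M_T(G)]&=\frac23\int_0^{I^*}\frac1{|K_t|}\sum_{v\in K_t}\min\Big\{1,\frac{4t^2}{M_v^2}\Big\}\,dt\\&\ge\frac23I^*\int_0^1\min\{1,4s^2\}\,ds=\frac49I^*.\qquad∎\end{aligned}$$

**Remark 3.5 (other measures of influence).** This section uses only that influence is positive and has the following two properties:

- $I_{G_S}(u)=I_G(u)$ if no vertex of $S\setminus\{u\}$ has a path to $u$;
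- $0\le I_G(u)-I_{G_v}(u)\le I_G(v)$.

Both hold for the *progeny* of $u$, the number of vertices with a path to $u$, counting $u$ itself. They also hold for independent-cascade influence with a fixed probability for each ordered pair, since this is an average of progenies. Thus Proposition 3.2 and Theorem 3.4 hold for these measures too.

**Remark 3.6 (implementation).** Sampling from (5) requires only one shortlist. Draw $s$ with density $\frac23g(s)$, returning $\emptyset$ with the remaining probability. Choose $v$ uniformly from $K_{sI^*}$, and accept it with probability equal to the left side of (6) divided by the right side.

## 4 Mechanism for general graphs

Lemma 3.1 fails in the presence of cycles. On a directed $n$-cycle with $t=n$, every singleton satisfies (4). We replace the shortlist by a flow in which each vertex passes on at most $t$ and retains the rest. The cap is softened so that a small change of inflow changes the retained amount by only a bounded factor.

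Put $\beta=\max\{10^6,\ln^2n\}$. For a level $t>0$ define
$$\alpha(x)=\begin{cases}\frac t\beta(x/t)^\beta,&0\le x\le t,\\ x-t+\frac t\beta,&x\ge t,\end{cases}\qquad\psi(x)=x-\alpha(x).$$
Both functions are nondecreasing and $1$-Lipschitz, and $0\le\psi(x)\le\min\{x,t\}$. Since $x\alpha'(x)\le\beta\alpha(x)$, we also have
$$\alpha(cx)\ge c^\beta\alpha(x)\qquad(0\le c\le1).\tag{7}$$

By analogy with (2), define the *inflow*, the *retained amount* and its total by
$$m_G(u)=1+\sum_{x\in N(u)}\frac{\psi(m_{G_u}(x))}{d(x)},\qquad a_G(u)=\alpha(m_G(u)),\qquad A_t(G)=a_G(V).\tag{8}$$
The dependence of $m$ and $a$ on $t$ is suppressed. The recursion terminates because $(G_u)_x$ has fewer edges than $G_u$ for $x\in N(u)$. Note that $a_G(u)$ is positive and depends on the graph only through $G_u$.

The *Flow mechanism* $\mathcal M_F$ selects $v$ with probability
$$p_G(v)=\frac1{\ln64}\int_{M_v/32}^{M_v}\frac{a_G(v)}{D_t(v)}\,\frac{dt}t,\qquad\text{where }D_t(v)=\max_{G'\in[G]_v}A_t(G').\tag{9}$$
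We make no claim that this distribution can be computed in polynomial time.

**Proposition 4.1.** *Mechanism $\mathcal M_F$ is well defined and is IC on all graphs.*

*Proof.* Every quantity in (9) depends on the graph only through $G_v$, so the mechanism is IC. Since $D_t(v)\ge A_t(G)$, we have $\sum_va_G(v)/D_t(v)\le1$ for every $t$. By (3), all the intervals of integration lie in $[I^*/64,I^*]$. The probabilities therefore sum to at most $1$. ∎

**Theorem 4.2.** *There is an absolute constant $c>0$ such that, for every directed graph $G$,*
$$\mathbb E[\mathcal M_F(G)]\ge\frac{cI^*}{\Lambda},\qquad\text{where }\Lambda=1+\ln\min\{\beta,\,n/I^*\}.$$
*In particular, the approximation ratio is $O(\log\log n)$.*

We prepare the proof with three lemmas.

### 4.1 Properties of the flow

**Lemma 4.3.** *For every graph $G$, level $t$, vertices $u,v$ and set $S\subseteq V$:*

1. $m_G(u)\le I_G(u)$ *and* $0\le m_G(u)-m_{G_v}(u)\le t\,h_G(v,u)$;
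2. $I_G(u)\le t+\sum_ya_G(y)h_G(y,u)$;
3. $a_G(S)\le W_G(S)$.

*Proof.* Each induction below is on the number of edges of $G_u$. It derives a statement for $(G,u)$ from the same statement for the pairs $(G_u,x)$ with $x\in N(u)$.

*Part 1.* The inequality $m\le I$ follows from (2), (8) and $\psi(x)\le x$. The second assertion is trivial for $u=v$. For $u\ne v$, compare (8) in $G$ and in $G_v$, term by term.

If $v\in N(u)$, the term $x=v$ disappears in $G_v$. Its value lies between $0$ and $t/d(v)=t\,h_{G_u}(v,v)/d(v)$. Any other term decreases by an amount between $0$ and $t\,h_{G_u}(v,x)/d(x)$, by induction and because $\psi$ is nondecreasing and $1$-Lipschitz. Now sum and use (2).

*Part 2.* Since $\psi\le t$, it suffices to prove
$$I_G(u)-\psi(m_G(u))\le\sum_ya_G(y)h_G(y,u).$$
By (2) and (8), the left side equals
$$a_G(u)+\sum_{x\in N(u)}\frac{I_{G_u}(x)-\psi(m_{G_u}(x))}{d(x)}.$$
By induction this is at most
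$$a_G(u)+\sum_ya_{G_u}(y)\sum_{x\in N(u)}\frac{h_{G_u}(y,x)}{d(x)}.$$
The inner sum is $0$ for $y=u$ and $h_G(y,u)$ otherwise. Part 1 gives $a_{G_u}(y)\le a_G(y)$, which completes the step.

*Part 3.* We claim that every vertex $u$ satisfies
$$m_G(u)\le I_{G_S}(u)+\sum_{y\in S\setminus\{u\}}\psi(m_G(y))\,h_{G_{S\setminus\{y\}}}(y,u).\tag{10}$$
Consider the terms of (8). For $x\in S$, part 1 gives $\psi(m_{G_u}(x))\le\psi(m_G(x))$. For $x\notin S$, induction and part 1 give
$$\psi(m_{G_u}(x))\le m_{G_u}(x)\le I_{(G_S)_u}(x)+\sum_{y\in S\setminus\{u\}}\psi(m_G(y))\,h_{(G_{S\setminus\{y\}})_u}(y,x).$$
There is no term $y=u$ because $u$ is a sink in $G_u$. Substitute these bounds in (8), and apply (2) in $G_S$ and in each $G_{S\setminus\{y\}}$. This yields (10).

Now sum (10) over $u\in S$. We have $\sum_{u\in S}I_{G_S}(u)=W_G(S)$. For each $y\in S$, the vertices of $S\setminus\{y\}$ are sinks of $G_{S\setminus\{y\}}$, so a random path in that graph contains at most one of them. Hence
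$$\sum_{u\in S}m_G(u)\le W_G(S)+\sum_{y\in S}\psi(m_G(y)),$$
which is the assertion. ∎

### 4.2 A capacity lemma

If many random paths meet a set, then the set carries a large measure of which any one random path collects little.

**Lemma 4.4.** *For every $S\subseteq V$ there is a function $\mu\ge0$ supported on $S$ such that*
$$\mu(S)\ge\frac{W(S)}{16I^*}\qquad\text{and}\qquad\sum_uh(v,u)\mu(u)\le1\quad\text{for all }v\in V.$$
*Consequently, for every $v$ and every $\delta>0$,*
$$W(\{u:h(v,u)\ge\delta\})\le16I^*/\delta.\tag{11}$$

*Proof.* Start one random path at every vertex. For $u\in S$, let $f(u)$ be the expected number of these paths whose first vertex in $S$ is $u$. Put $f=0$ outside $S$. Then $f(S)=W(S)$, and $f(T)\le W(T)$ for every $T\subseteq V$.

Let $\Psi(y)=\sum_uh(y,u)f(u)$, the expected $f$-weight of the random path from $y$. Then
$$\sum_y\Psi(y)=\sum_uI(u)f(u)\le I^*W(S).\tag{12}$$

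Fix $y$ and let $\Gamma$ be the random path from $y$. If $\Gamma$ stops because it would repeat a vertex $z$, put $Y=\Psi(z)$. If it stops at a sink, put $Y=0$. For $r>0$, let $E_r$ be the event that $\Gamma$ contains a vertex with $\Psi\ge r$.

On $E_r$, condition on the initial segment $\gamma$ that ends at the first such vertex $x$. By the restart property, $\Gamma$ continues along a fresh random path $\Gamma'$ from $x$, until $\Gamma'$ ends or enters $\gamma\setminus\{x\}$. If $\Gamma'$ first enters that set at $z$, then $Y=\Psi(z)<r$. In that case the expected $f$-weight of $\Gamma'$ from $z$ onward is at most $\Psi(z)$, again by the restart property. Therefore
$$r\le\Psi(x)\le\mathbb E[f(\Gamma)\mid\gamma]+\mathbb E\big[Y\,\mathbf 1[Y<r]\mid\gamma\big].$$
Averaging over $\gamma$ gives
$$\mathbb E\big[\mathbf 1_{E_r}\,(r-Y\,\mathbf 1[Y<r])\big]\le\Psi(y).\tag{13}$$

Add (13) for $r=4I^*$ and for $r=8I^*$. Both integrands are nonnegative. On $E_{8I^*}$, the first equals $4I^*$ if $Y\ge4I^*$, and the second exceeds $4I^*$ otherwise. Hence
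$$\Pr(E_{8I^*})\le\frac{\Psi(y)}{2I^*}.$$

Let $T=\{u:\Psi(u)\ge8I^*\}$. Summing over $y$ and using (12), we get $f(T)\le W(T)\le W(S)/2$. So the function
$$\mu=\frac{f\,\mathbf 1_{V\setminus T}}{8I^*}$$
has total at least $W(S)/(16I^*)$. If a random path meets the support of $\mu$, let $x$ be its first vertex there. The expected $\mu$-weight from $x$ onward is at most $\Psi(x)/(8I^*)<1$. This proves the first assertion.

For (11), take $S=\{u:h(v,u)\ge\delta\}$ and note that $\delta\mu(S)\le1$. ∎

### 4.3 The approximation ratio

Fix $G$, and write $A_t=A_t(G)$ and $D_t=\max_vD_t(v)$. Define
$$w(s)=\frac{W_G(\{u:I_G(u)\ge sI^*\})}{I^*}.$$
This function is nonincreasing, and $1\le w(s)\le n/I^*$ for $0<s\le1$.

**Lemma 4.5.** *Let $t=sI^*$ with $0<s\le1/2$, and let $0<\delta\le1/2$. Then:*

1. $A_t\ge\frac\delta{16}\,w(s+\delta)\,I^*$;
2. $D_t\le2A_t+129\beta I^*$;
3. $D_t\le\big(w(s-2\delta)+33/\delta\big)I^*$, *provided that $2\delta<s$ and $\beta\delta\ge\ln n$.*

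*Proof.* *Part 1.* Apply Lemma 4.4 to $S=\{u:I(u)\ge(s+\delta)I^*\}$. By Lemma 4.3(2),
$$\delta I^*\,\frac{w(s+\delta)}{16}\le\sum_u\mu(u)(I(u)-t)\le\sum_ya_G(y)\sum_uh(y,u)\mu(u)\le A_t.$$

For the other two parts, fix $v$ and $G'\in[G]_v$. We must bound $A_t(G')$. By (1), $I^*(G')\le I^*(G_v)+I_G(v)\le2I^*$. Put $H_\varepsilon=\{u:h_{G'}(v,u)\ge\varepsilon\}$. Then (11), applied in $G'$, gives
$$W_{G'}(H_\varepsilon)\le32I^*/\varepsilon.\tag{14}$$

*Part 2.* Let $H=H_{1/(4\beta)}$. By Lemma 4.3(3) and (14), $a_{G'}(H)\le128\beta I^*$. The vertices with $m_{G'}(u)<t/2$ contribute at most $nt2^{-\beta}\le I^*$ in total. For any remaining vertex $u$, Lemma 4.3(1) gives
$$m_G(u)\ge m_{G_v}(u)\ge m_{G'}(u)-\frac t{4\beta}\ge\Big(1-\frac1{2\beta}\Big)m_{G'}(u).$$
By (7) and Bernoulli's inequality, $a_{G'}(u)\le2a_G(u)$. Adding the three contributions proves the bound.

*Part 3.* Let $X=\{u:I_{G'}(u)\ge(s-\delta)I^*\}$. Outside $X$ we have $m_{G'}(u)\le I_{G'}(u)<(1-\delta)t$. Hence
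$$a_{G'}(V\setminus X)\le nt\,e^{-\beta\delta}\le I^*.$$
By (1), every $u\in X\setminus H_\delta$ satisfies
$$I_G(u)\ge I_{G_v}(u)\ge I_{G'}(u)-\delta I^*\ge(s-2\delta)I^*.$$
Since $v\in H_\delta$, a path that avoids $H_\delta$ has the same probability in $G$ as in $G'$. Thus Lemma 4.3(3) and (14) give
$$a_{G'}(X)\le W_{G'}(X)\le W_G(X\setminus H_\delta)+W_{G'}(H_\delta)\le\big(w(s-2\delta)+32/\delta\big)I^*.$$
Adding the two contributions proves the bound. ∎

*Proof of Theorem 4.2.* By (3), every interval of integration in (9) contains $[I^*/32,I^*/2]$. Let $t$ lie in this range. Lemma 4.5(1) with $\delta=1/2$ gives $A_t\ge I^*/32$. The vertices with $I(u)<t/2$ retain at most $nt2^{-\beta}\le I^*/64\le A_t/2$ in total. Hence $\sum_uI(u)a_G(u)\ge tA_t/4$, and so
$$\mathbb E[\mathcal M_F(G)]\ge\frac{I^*}{4\ln64}\int_{1/32}^{1/2}\rho(s)\,ds,\qquad\text{where }\rho(s)=\frac{A_{sI^*}}{D_{sI^*}}.$$
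We show that the integral is $\Omega(1/\Lambda)$.

Our choice of $\beta$ ensures that $48\Lambda\le48(1+\ln\beta)\le\sqrt\beta$. Therefore every $\delta\ge1/(48\Lambda)$ satisfies $\beta\delta\ge\sqrt\beta\ge\ln n$, as Lemma 4.5(3) requires.

*Case 1: $w(1/4)\le\Lambda$.* For $s\in[3/8,1/2]$, Lemma 4.5(3) with $\delta=1/16$ gives $D_t\le(\Lambda+528)I^*$. Thus $\rho(s)\ge1/(32(\Lambda+528))$ on an interval of length $1/8$.

*Case 2: $w(1/8)\ge\beta$.* For $s\in[1/32,1/16]$, Lemma 4.5(1) with $\delta=1/16$ gives $A_t\ge\beta I^*/256$. By Lemma 4.5(2), $\rho(s)\ge1/(2+129\cdot256)$ on an interval of length $1/32$.

*Case 3: $w(1/4)>\Lambda$ and $w(1/8)<\beta$.* Put $\delta=1/(48\Lambda)$ and $J=[1/8+2\delta,\ 1/4-\delta]$. The length of $J$ is at least $1/16$. For $s\in J$ we have $33/\delta=1584\Lambda\le1584\,w(s-2\delta)$. Parts 1 and 3 of Lemma 4.5 then give
$$\rho(s)\ge\frac\delta{16\cdot1585}\cdot\frac{w(s+\delta)}{w(s-2\delta)}.$$
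On $[1/8,1/4]$ we have $0\le\ln w\le\Lambda$. Hence
$$\int_J\ln\frac{w(s-2\delta)}{w(s+\delta)}\,ds=\int_{1/8}^{1/8+3\delta}\ln w-\int_{1/4-3\delta}^{1/4}\ln w\le3\delta\Lambda=\frac1{16}.$$
The integrand on the left is nonnegative, so it exceeds $2$ on a set of measure at most $1/32$. The rest of $J$ has measure at least $1/32$, and there $\rho(s)\ge\delta/(16\cdot1585\,e^2)$.

In each case the integral of $\rho$ is at least an absolute constant divided by $\Lambda$. ∎

## 5 A lower bound for general graphs

The lower bound of $5/4$ in [3] applies to every family that contains the forests. When cycles are allowed, a stronger bound holds.

**Theorem 5.1.** *Every mechanism that is IC on all directed graphs has approximation ratio at least $e/(e-1)$.*

*Proof.* Let $\pi$ be a uniformly random ordering of $V$, and let $L_\pi$ be the path $\pi_1\to\dots\to\pi_n$. In this graph $I(\pi_j)=j$. Put $q_j=\mathbb E_\pi[p_{L_\pi}(\pi_j)]$, so that $\sum_jq_j\le1$.

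For $j\ge2$, let $C_{\pi,j}$ be obtained from $L_\pi$ by making $\pi_1$ the only out-neighbour of $\pi_j$. Incentive compatibility, applied in both directions, gives $p_{L_\pi}(\pi_j)=p_{C_{\pi,j}}(\pi_j)$. A cyclic shift of the first $j$ entries of $\pi$ leaves $C_{\pi,j}$ unchanged. So, given this graph, $\pi_j$ is uniform on its cycle. It follows that $q_j\le1/j$.

For any $1\le k\le n$ we therefore have
$$\sum_jjq_j\le k+\sum_{j>k}\frac{j-k}j=n-k\sum_{j=k+1}^n\frac1j.$$
With $k=\lceil n/e\rceil$ the right side is $(1-1/e+o(1))n$. Hence some path $L_\pi$ has expected selected influence at most this value, whereas $I^*(L_\pi)=n$. Letting $n\to\infty$ completes the proof. ∎
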